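# The Kochen–Specker obstruction for arbitrary C*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg and Heunen proved that every functorial extension of the Gelfand or Zariski spectrum, with values in spaces, locales or toposes, is trivial on $M_n(\mathbb C)$ for $n\ge 3$. We determine all C*-algebras with this property. A unital C*-algebra is trivialized by every such functor if and only if it has no irreducible representation of dimension one or two. The main step is a Kochen–Specker theorem for arbitrary C*-algebras, including those with no nontrivial projections.

## 1. Introduction

Throughout, $A$ is a nonzero unital C*-algebra. Let $\mathcal C(A)$ be the poset of commutative C*-subalgebras containing $1$, and let $\Sigma C$ denote the Gelfand spectrum of $C$. Put
$$\Gamma(A)=\varprojlim_{C\in\mathcal C(A)}\Sigma C .$$
This is a compact Hausdorff space. Its points, called *global sections*, are the compatible families $(x_C)$ of characters. A unital \*-homomorphism $\pi:A\to B$ induces a map $\Gamma(B)\to\Gamma(A)$, given by $x\mapsto(x_{\pi(C)}\circ\pi|_C)_C$. Thus $\Gamma$ is a functor extending $\Sigma$ [R1, BH1].

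A *valuation* on $A$ is a function $v:A_{sa}\to\mathbb R$ such that
$$v(f(a))=f(v(a))\qquad\text{for all }a\in A_{sa}\text{ and all continuous }f:\mathbb R\to\mathbb R .$$
No continuity, monotonicity or additivity of $v$ is assumed. Each global section $x$ gives a valuation, $v(a)=x_{C^*(1,a)}(a)$.

### Previous results

- Kochen and Specker [KS] proved that $M_n(\mathbb C)$ has no valuation for $n\ge3$.
- Döring [D] extended this to von Neumann algebras without summands of type $\mathrm I_1$ or $\mathrm I_2$. He used the generalized Gleason theorem and a result of Hamhalter [H1]. See [H2] for related results on C*-algebras with a good supply of projections.
- Reyes [R1] proved that every set-valued functor extending the Gelfand or Zariski spectrum is empty on $M_n(\mathbb C)$ for $n\geq3$.
- Van den Berg and Heunen [BH2] extended this to locales, toposes and their ringed versions, and, for the Gelfand spectrum, to quantales. Their Remark 5.2 also covers $M_n(B)$ for $n\ge 3$, direct sums of such algebras, and the algebras in Döring's theorem.
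- Ben-Zvi, Ma and Reyes [BMR] proved the Zariski statement for $M_n(R)$, where $R$ is any ring and $n\ge3$. Cortez, Morales and Reyes [CMR] obtained refinements for symmetric matrices over subrings of $\mathbb Q$.

All of these obstructions come from projections or idempotents. See [R2] for a survey of noncommutative spectra.

### New results

Let $I_n(A)$ be the intersection of the kernels of the irreducible representations of $A$ of dimension at most $n$. If there are none, put $I_n(A)=A$.

**Theorem A.** *Let $A$ be any unital C\*-algebra.*

1. *Every valuation on $A$ vanishes on the self-adjoint part of $I_2(A)$.*
2. *A character of $C\in\mathcal C(A)$ extends to a global section if and only if it vanishes on $C\cap I_2(A)$.*
3. *For $a\in A_{sa}$, the set of values $v(a)$, over all valuations $v$, is exactly the spectrum of the image of $a$ in $A/I_2(A)$.*

Let $\mathbf D$ be any one of the following categories: sets, topological spaces, locales, Grothendieck toposes, or the opposite of the category of unital quantales and their homomorphisms. Each receives a canonical functor from topological spaces. An object of $\mathbf D$ is *trivial* if it is isomorphic to the image of the empty space. A functor *extends* a spectrum if its restriction to commutative objects is naturally isomorphic to that spectrum, viewed in $\mathbf D$. Morphisms in $\mathbf{Cstar}$ and $\mathbf{Ring}$ are unital.

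**Theorem B.** *For each such $\mathbf D$, the following are equivalent.*

1. *$A$ has no irreducible representation of dimension $1$ or $2$.*
2. *$A$ has no valuation.*
3. *$\Gamma(A)=\varnothing$. Equivalently, the colimit of $\mathcal C(A)$ in commutative unital C\*-algebras is zero.*
4. *Every functor $\mathbf{Cstar}^{op}\to\mathbf D$ extending the Gelfand spectrum is trivial on $A$.*
5. *Every functor $\mathbf{Ring}^{op}\to\mathbf D$ extending the Zariski spectrum is trivial on $A$.*

Theorem B replaces the matrix algebras in the Gelfand and Zariski no-go theorems of [BH2] by the largest possible class of C*-algebras. This class contains every simple unital C*-algebra other than $\mathbb C$ and $M_2(\mathbb C)$. It also contains the reduced C*-algebra of every nonamenable discrete group.

In particular it contains $C^*_r(\mathbb F_2)$ and the Jiang–Su algebra. These have no projections other than $0$ and $1$ [PV, JS], and hence no other idempotents. They therefore contain no uncolourable set of idempotents, and the earlier results do not apply to them.

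A continuity assumption removes the exception in dimension two.

**Theorem C.** *Let $G:\mathbf{Cstar}^{op}\to\mathbf{Top}$ extend the Gelfand spectrum. Suppose that for each $\xi\in G(A)$ the map $u\mapsto G(\operatorname{Ad}u)(\xi)$ is continuous on the unitary group of $A$ with its norm topology. Then $G(A)\neq\varnothing$ if and only if $A$ has a character.*

### Method and tools

The von Neumann algebra proof shows that a valuation is linear. For C*-algebras this is false, even when there is no two-dimensional irreducible representation (Section 6).

We work instead with all unitary conjugates of a valuation at once. Their upper and lower envelopes turn out to be continuous (Section 2). This allows vanishing to be propagated from a square-zero element to an ideal (Section 3). The classical theorem, applied to cones over $M_3$, starts the process (Section 4).

Besides elementary C*-algebra theory, we use three published results.

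- **Kochen–Specker** [KS]. There is no $\{0,1\}$-valued function on the rank-one projections of $M_3(\mathbb C)$ that takes the value $1$ exactly once on every orthogonal triple.
- **Kadison transitivity** [P, §2.7]. Let $\pi$ be an irreducible representation of $A$ on $H$, let $P$ be a finite-rank projection on $H$, and let $T\in B(H)$ be self-adjoint. Then $\pi(a)P=TP$ for some $a\in A_{sa}$.
- **Projectivity of cones** [L, Chapter 10]. Put $CM_n=C_0((0,1])\otimes M_n$. Every \*-homomorphism from $CM_n$ to a quotient of a C*-algebra $B$ lifts to a \*-homomorphism into $B$.

## 2. Envelopes of valuations

Let $v$ be a valuation. Constant functions give $v(\lambda1)=\lambda$. The function $\operatorname{dist}(\cdot,\sigma(a))$ then gives $v(a)\in\sigma(a)$.

If $a,b\ge0$ and $ab=0$, then $a$, $b$ and $a+b$ are the positive part, the negative part and the absolute value of $a-b$. Hence
$$v(a+b)=v(a)+v(b),\qquad v(a)v(b)=0\qquad(a,b\ge0,\ ab=0).\tag{2.1}$$

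Valuations respect exact relations only. The first lemma turns approximate orthogonality into exact orthogonality.

**Lemma 1.** *Let $x,y\in A$ be positive contractions with $\|xy\|\le 1/100$. There is a unitary $u\in A$ such that $fue=0$ whenever $f,e\in A$ satisfy $fx=f$ and $ye=e$.*

*Proof.* Put $d=xy$ and $R(h)=\exp(h)-1-h$. For $w\in A$ define
$$h(w)=xwy-yw^*x,\qquad T(w)=-d+dw^*d-R(h(w)).$$
If $\|w\|\le1/20$, then $\|h(w)\|\le1/10$. On the ball of radius $1/10$, the power series shows that $\|R\|\le0.006$ and that $R$ is $0.11$-Lipschitz. So $T$ maps the closed ball of radius $1/20$ into itself, with Lipschitz constant at most $10^{-4}+0.22$.

Let $w$ be its fixed point. Since $h(w)$ is skew-adjoint, $u=\exp h(w)$ is unitary. For $f,e$ as in the statement, we have $fe=fde$, $fy=fd$ and $xe=de$. Therefore
$$fue=f\big(d+w-dw^*d+R(h(w))\big)e=f\,(w-T(w))\,e=0.\qquad\square$$

For the rest of Sections 2 and 3, fix a nonempty set $\mathcal V$ of valuations that is *invariant*. This means that $a\mapsto v(uau^*)$ belongs to $\mathcal V$ whenever $v\in\mathcal V$ and $u\in A$ is unitary. Define
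$$m(a)=\inf_{v\in\mathcal V}v(a),\qquad M(a)=\sup_{v\in\mathcal V}v(a).$$
Both functions are invariant under unitary conjugation, and their absolute values are at most $\|a\|$.

**Lemma 2.** *The functions $m$ and $M$ are norm continuous on $A_{sa}$.*

*Proof.* Since $m(a)=-M(-a)$, it suffices to treat $M$. Suppose $M$ is discontinuous at $a$. Then there are reals $s<t$ and sequences $a_n\to a$ and $b_n\to a$, one of them constant, such that
$$M(b_n)<s<t<M(a_n).$$
Choose continuous $\psi,\chi:\mathbb R\to[0,1]$ with $\psi\chi=0$, with $\psi=1$ on $(-\infty,s]$, and with $\chi=1$ on $[t,\infty)$. Then $\psi(b_n)\chi(a_n)\to\psi(a)\chi(a)=0$.

For a large $n$, Lemma 1 gives a unitary $u$ with $(s-b_n)_+\,u\,(a_n-t)_+=0$. Thus
$$(s-u^*b_nu)_+\,(a_n-t)_+=0 .$$
Choose $v\in\mathcal V$ with $v(a_n)>t$. By (2.1), $v((s-u^*b_nu)_+)=0$, that is, $v(u^*b_nu)\ge s$. Invariance gives $M(b_n)\ge s$, a contradiction. $\square$

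Define two classes of positive elements:
$$\mathcal N=\{a\in A_+: m(a)=0\},\qquad \mathcal S=\{a\in A_+: M(a)=0\}.$$
Thus $\mathcal S$ consists of the positive elements on which every $v\in\mathcal V$ vanishes.

Let $\overline{GL}$ be the norm closure of the invertible group of $A$. It is closed under products, and it contains all self-adjoint elements and all nilpotent elements.

**Lemma 3.** *Let $\mathcal K$ be either $\mathcal N$ or $\mathcal S$.*

(a) *$\mathcal K$ is norm closed. If $a\in\mathcal K$, then every positive $b\in\overline{aAa}$ lies in $\mathcal K$. In particular, this holds if $0\le b\le\lambda a$ for some $\lambda>0$.*

(b) *Let $x\in\overline{GL}$. Then $x^*x\in\mathcal K$ if and only if $xx^*\in\mathcal K$. Moreover, $x\mathcal Kx^*\subseteq\mathcal K$.*

(c) *If $a\in\mathcal K$, $c\in\mathcal S$ and $ac=0$, then $a+c\in\mathcal K$.*

(d) *If $a\in\mathcal N$ and $h\in\mathcal S$, then $a+h$ is not invertible.*

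*Proof.* (a) Closedness follows from Lemma 2. Let $f_\varepsilon$ be $0$ on $(-\infty,\varepsilon]$, $1$ on $[2\varepsilon,\infty)$, and linear in between. Then $b_\varepsilon=f_\varepsilon(a)bf_\varepsilon(a)$ tends to $b$ as $\varepsilon\to0$, and $b_\varepsilon(\varepsilon-a)_+=0$. By (2.1), $v(b_\varepsilon)=0$ whenever $v(a)<\varepsilon$. This inequality holds for some $v\in\mathcal V$ if $a\in\mathcal N$, and for all $v\in\mathcal V$ if $a\in\mathcal S$. So $b_\varepsilon\in\mathcal K$, and hence $b\in\mathcal K$.

(b) If $x$ is invertible, then $x^*x$ and $xx^*$ are unitarily equivalent. By Lemma 2, each of $m$ and $M$ therefore takes the same value at $x^*x$ and $xx^*$ for every $x\in\overline{GL}$. For $a\in\mathcal K$, apply this to $w=xa^{1/2}\in\overline{GL}$, using (a) and $w^*w\le\|x\|^2a$.

(c) By (2.1), $v(a+c)=v(a)$ for all $v\in\mathcal V$.

(d) Suppose $a+h\ge\varepsilon>0$, and put $k=(\varepsilon-h)_+$. Then $k^3=k(\varepsilon-h)k\le kak$. By (a) and (b), $k^3\in\mathcal N$. But $v(k^3)=\varepsilon^3$ for every $v\in\mathcal V$, a contradiction. $\square$

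## 3. From square-zero elements to ideals

The next lemma is the key step. It adds two elements, $a$ and $y^*y$, that need not commute. The proof is a dilation argument in the spirit of subadditivity estimates for 2-quasitraces [BlH]. Those arguments take place in $M_2(A)$, where our valuations are not defined. Here the range of $y$ supplies the extra room inside $A$.

**Lemma 4.** *Let $\mathcal K$ be $\mathcal N$ or $\mathcal S$, and let $a\in\mathcal K$. Suppose $y\in A$ satisfies*
$$y^2=0,\qquad ay=0,\qquad y^*y\in\mathcal S .$$
*Then $a+y^*y\in\mathcal K$.*

*Proof.* By Lemma 3(b), $yy^*\in\mathcal S$. By Lemma 3(c), $a+yy^*\in\mathcal K$.

Fix $\varepsilon>0$, and put $a_0=(a-\varepsilon)_+$ and $k=\min(a/\varepsilon,1)$. Then $ka_0^{1/2}=a_0^{1/2}$ and $ky=a_0^{1/2}y=0$. Define
$$z=a_0^{1/2}+y^*,\qquad w=(1-k)z=(1-k)y^*,\qquad t=\big(y(k-k^2)y^*\big)^{1/2}.$$
Since $y^*k=0$ and $(y^*)^2=0$, we have $t^2k=t^2y^*=0$, and so $tk=ty^*=0$. It follows that
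$$zz^*=a_0+y^*y,\qquad z^*kw=t^2,\qquad tw=0,\qquad w^2=0 .$$
Now put
$$p=kz+t,\qquad q=w-t .$$
Then $p+q=z$, and
$$p^*q=z^*kw-z^*kt+tw-t^2=0 .$$

First, $pp^*\in\mathcal K$. This follows from Lemma 3(a) and the estimate
$$pp^*\le2(kzz^*k+t^2)\le2\big(\|z\|^2\varepsilon^{-1}a+yy^*\big).$$

Second, $qq^*\in\mathcal S$. Indeed,
$$q^*q=w^*w+t^2=y(1-k)y^*\le yy^*,$$
so $q^*q\in\mathcal S$. For every $\lambda>0$, the element
$$\lambda-q=(\lambda+t)(1-\lambda^{-1}w)$$
is invertible. Thus $q\in\overline{GL}$, and Lemma 3(b) gives $qq^*\in\mathcal S$.

The elements $pp^*$ and $qq^*$ are orthogonal, so their sum lies in $\mathcal K$ by Lemma 3(c). Since
$$a_0+y^*y=(p+q)(p+q)^*\le2(pp^*+qq^*),$$
we get $a_0+y^*y\in\mathcal K$. Let $\varepsilon\to0$. $\square$

Call a closed two-sided ideal $J$ *null* if $J_+\subseteq\mathcal S$. We enlarge a null ideal in two steps. The first uses Lemma 4 for $\mathcal S$, and the second uses it for $\mathcal N$.

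**Lemma 5.** *Let $J$ be a null ideal and let $r\in\mathcal S$. Let $J'$ be the closed ideal generated by $J$ and $r$. Then every $b\in J'_+$ with $br=0$ lies in $\mathcal S$.*

*Proof.* Elements of the form $w=j+\sum_{i=1}^N x_irx_i'$, with $j\in J$ and $x_i,x_i'\in A$, are dense in $J'$. Fix one, and put $y_i=rx_i^*b$. Then $y_i^2=0$ and $by_i=0$. Since $y_iy_i^*\in rAr$, Lemma 3(a),(b) gives $y_i^*y_i\in\mathcal S$.

Put $a_0=bjj^*b\in J_+\subseteq\mathcal S$ and $a_i=a_{i-1}+y_i^*y_i$. Each $a_i$ lies in $bAb$, so $a_{i-1}y_i=0$. By Lemma 4 and induction, $a_N\in\mathcal S$.

Since $bw=bj+\sum_i y_i^*x_i'$, we have
$$bww^*b\le(N+1)\Big(a_0+\sum_i\|x_i'\|^2\,y_i^*y_i\Big).$$
The right side is at most a scalar multiple of $a_N$, so $bww^*b\in\mathcal S$. Letting $w\to b$ gives $b^4\in\mathcal S$. Hence $b\in\mathcal S$. $\square$

**Lemma 6.** *Let $x\in A$ be a contraction with $x^2=0$ and $e:=x^*x\in\mathcal S$. Let $r\ge0$ satisfy $er=r$. Suppose $J$ is a closed ideal such that every $b\in J_+$ with $br=0$ lies in $\mathcal S$. Then $J$ is null.*

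*Proof.* Suppose $v(b_0)>0$ for some $v\in\mathcal V$ and $b_0\in J_+$. Put $b=\min(b_0/v(b_0),1)\in J$. Then $0\le b\le1$ and $v(b)=1$, so $1-b\in\mathcal N$.

Let $x=W|x|$ be the polar decomposition in $A^{**}$. Since $x^2=0$, we have $eW=0$. For $d\in\overline{eAe}$, we have $Wd\in A$ and $W^*Wd=d$. If also $d\in J_+$, then $Wd=(Wd^{1/2})d^{1/2}\in J$.

Put
$$c=ebe,\qquad y=W\,(c-\tfrac14)_+^{1/2},\qquad g=W\min(4c,1)\,W^* .$$
By the preceding paragraph, $y\in J$ and $g\in J_+$, and
$$y^2=0,\qquad gy=y,\qquad gr=ger=0,\qquad y^*y=(c-\tfrac14)_+ .$$
Moreover $y^*y\in\overline{eAe}$, so $y^*y\in\mathcal S$.

The element $a=(1-g)(1-b)(1-g)$ lies in $\mathcal N$ by Lemma 3(b), and $ay=0$. By Lemma 4,
$$a':=a+(c-\tfrac14)_+\in\mathcal N .$$
On the other hand, the element
$$h=g(1-b)g+(1-e)b(1-e)$$
lies in $J_+$ and satisfies $hr=0$. By hypothesis, $h\in\mathcal S$.

For $s\ge0$ and self-adjoint $\alpha$, we have $s\le2\big(\alpha s\alpha+(1-\alpha)s(1-\alpha)\big)$. Apply this with $(s,\alpha)=(1-b,g)$ and with $(s,\alpha)=(b,e)$, and add:
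$$1\le2(a+c+h)\le2(a'+h)+\tfrac12 .$$
So $a'+h\ge\frac14$, which contradicts Lemma 3(d). $\square$

Write $\iota\in C_0((0,1])$ for the identity function, and $E_{ij}$ for the matrix units of $M_n$.

**Proposition 7.** *Let $n\ge2$. Suppose that $\Phi(\iota\otimes1)\in\mathcal S$ for every \*-homomorphism $\Phi:CM_n\to A$. Then every $v\in\mathcal V$ vanishes on the self-adjoint part of $I_{n-1}(A)$.*

*Proof.* The zero ideal is null. Because $\mathcal S$ is closed, the closure of the union of a chain of null ideals is null. By Zorn's lemma there is a maximal null ideal $J$. Since $v(a)=v(a_+)-v(a_-)$, it suffices to show that $I_{n-1}(A)\subseteq J$.

Suppose not. Then some irreducible representation $\pi$ on a Hilbert space $H$ vanishes on $J$ but not on $I_{n-1}(A)$. In particular, $\dim H\ge n$.

We now follow a standard proof of Glimm's lemma. Choose a projection $P$ of rank $n$ on $H$, and let
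$$B=\{a\in A:\pi(a)P=P\pi(a)\}.$$
By Kadison transitivity, the \*-homomorphism $B\to B(PH)\cong M_n$ given by $a\mapsto\pi(a)|_{PH}$ is onto. By projectivity, evaluation at $1$ lifts to a \*-homomorphism $\Phi:CM_n\to B$. Put
$$x=\Phi\big(\min(2\iota,1)\otimes E_{21}\big),\qquad r=\Phi\big((\iota-\tfrac12)_+\otimes E_{11}\big).$$
Then $x$ is a contraction, $x^2=0$, $x^*xr=r$ and $\pi(r)\ne0$. Both $x^*x$ and $r$ are at most $2\Phi(\iota\otimes1)$, so both lie in $\mathcal S$.

Let $J'$ be the closed ideal generated by $J$ and $r$. By Lemma 5, it satisfies the hypothesis of Lemma 6, so it is null. But $r\notin J$, which contradicts the maximality of $J$. $\square$

## 4. Proofs of Theorems A and C

### Proof of Theorem A

(1) We may assume that valuations exist. Let $\mathcal V$ be the set of all of them; it is invariant.

Let $\Phi:CM_3\to A$ be a \*-homomorphism, and suppose that $\lambda=v(\Phi(\iota\otimes1))>0$ for some $v\in\mathcal V$. Let $P_1,P_2,P_3$ be orthogonal rank-one projections in $M_3$. The elements $\Phi(\iota\otimes P_i)$ are positive and pairwise orthogonal, with sum $\Phi(\iota\otimes1)$. By (2.1), $v$ takes the value $\lambda$ on exactly one of them and $0$ on the other two.

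The function $P\mapsto\lambda^{-1}v(\Phi(\iota\otimes P))$ therefore contradicts the Kochen–Specker theorem. So $\Phi(\iota\otimes1)\in\mathcal S$, and Proposition 7 applies with $n=3$.

(2) Let $Y\subseteq\Sigma C$ be the image of $\Gamma(A)$. It is closed, by compactness. Let $Z\subseteq\Sigma C$ be the closed set of characters that vanish on $C\cap I_2(A)$. Part (1) gives $Y\subseteq Z$.

Every member of $\mathcal C(M_2)$ other than $\mathbb C1$ is maximal. A global section of $M_2$ is therefore an arbitrary choice of one character on each of these algebras. So for $d\le2$, every character of a member of $\mathcal C(M_d)$ extends to a global section.

Let $\pi:A\to M_d$ be irreducible with $d\le2$. By functoriality of $\Gamma$, we get $\chi\circ\pi|_C\in Y$ for every character $\chi$ of $\pi(C)$. Hence any $c\in C$ that vanishes on $Y$ is killed by every such $\pi$. It thus lies in $I_2(A)$ and vanishes on $Z$. Since $Y$ is closed, $Y=Z$.

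(3) If $I_2(A)=A$, then (1) and $v(1)=1$ show that there is no valuation, so both sets are empty. Otherwise, let $F$ be the spectrum of $a$ modulo $I_2(A)$, and let $f=\operatorname{dist}(\cdot,F)$. Then $f(a)\in I_2(A)$, so $f(v(a))=0$ and $v(a)\in F$. Conversely, every point of $F$ is attained, by (2) applied to $C=C^*(1,a)$. $\square$

### Proof of Theorem C

A character of $A$ gives a map from the one-point space $G(\mathbb C)$ to $G(A)$, so $G(A)$ is nonempty.

Conversely, let $\xi\in G(A)$. Its images in the spaces $G(C)\cong\Sigma C$ form a global section, and so give a valuation $v_\xi$. By naturality, $v_\xi(uau^*)$ is obtained by mapping $G(\operatorname{Ad}u)(\xi)$ into $\Sigma C^*(1,a)$ and evaluating at $a$. It is therefore continuous in $u$.

Let $\mathcal V$ be the set of valuations $v$ such that $u\mapsto v(uau^*)$ is continuous for every $a\in A_{sa}$. This set is invariant, and it contains $v_\xi$. We check the hypothesis of Proposition 7 for $n=2$.

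Fix $v\in\mathcal V$, a \*-homomorphism $\Phi:CM_2\to A$, and $\varepsilon>0$. Put $f=(\iota-\varepsilon)_+$, $\lambda=v(\Phi(f\otimes1))$, and
$$u_\theta=\exp\Big(\theta\,\Phi\big(\min(\iota/\varepsilon,1)\otimes(E_{21}-E_{12})\big)\Big).$$
Then $u_\theta\Phi(f\otimes E_{11})u_\theta^*=\Phi(f\otimes P_\theta)$, where $P_\theta$ is the projection onto the line through $(\cos\theta,\sin\theta)$.

The function $\phi(\theta)=v(\Phi(f\otimes P_\theta))$ is continuous. By (2.1), it takes values in $\{0,\lambda\}$, so it is constant. Also by (2.1),
$$\phi(0)\phi(\pi/2)=0,\qquad \phi(0)+\phi(\pi/2)=\lambda .$$
Hence $\lambda=0$, which means $v(\Phi(\iota\otimes1))\le\varepsilon$. As $\varepsilon$ and $v$ were arbitrary, $\Phi(\iota\otimes1)\in\mathcal S$.

By Proposition 7, $v_\xi$ vanishes on the self-adjoint part of $I_1(A)$. Since $v_\xi(1)=1$, we have $I_1(A)\ne A$. So $A$ has a character. $\square$

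## 5. Proof of Theorem B

The reduction of functorial spectra to the diagram $\mathcal C(A)$ is due to [R1, BH2]. We give a version that treats all five target categories together.

A *unital quantale* is a complete lattice with an associative multiplication that distributes over all joins and has a unit $1$. Homomorphisms preserve joins, products and the unit. The open sets $\mathcal O(X)$ of a space form a unital quantale under intersection.

For $C\in\mathcal C(A)$, let $U_C\subseteq\Sigma C$ be the open set of characters that do not vanish identically on $C\cap I_2(A)$.

**Lemma 8.** *Let $Q$ be a unital quantale. For $C\in\mathcal C(A)$, let $\theta_C:\mathcal O(\Sigma C)\to Q$ be a homomorphism. Suppose that $\theta_E(\rho^{-1}W)=\theta_D(W)$ whenever $D\subseteq E$ and $W\subseteq\Sigma D$ is open, where $\rho:\Sigma E\to\Sigma D$ is restriction. Then $\theta_C(U_C)=0$ for all $C$. In particular, if $I_2(A)=A$, then $Q=\{0\}$.*

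*Proof.* By regularity, it suffices to show that $\theta_C(V)=0$ for each open $V$ with $\overline V\subseteq U_C$. In the compact space $\prod_D\Sigma D$, consider the open sets
$$\{x:x_C\notin\overline V\}\qquad\text{and}\qquad\{x:x_D\in W,\ x_E|_D\in W'\},$$
where $D\subsetneq E$ and $W,W'$ are disjoint open subsets of $\Sigma D$. By Theorem A(2), the first set contains all global sections. The sets of the second kind cover all other points.

Choose a finite subcover. It involves only finitely many coordinates, which we list as $D_1=C,D_2,\dots,D_l$. Apply the Lebesgue covering lemma to the compact uniform space $\prod_i\Sigma D_i$. We get finite covers $\mathcal U_i$ of $\Sigma D_i$ by nonempty open sets, such that every box $V_1\times\dots\times V_l$ with $V_i\in\mathcal U_i$ lies in one member of the subcover.

Since $\bigvee_{V_i\in\mathcal U_i}\theta_{D_i}(V_i)=1$ for each $i$, distributivity gives
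$$\theta_C(V)=\bigvee_{V_1,\dots,V_l}\theta_C(V)\,\theta_{D_1}(V_1)\cdots\theta_{D_l}(V_l).$$
All factors are at most $1$, so deleting factors can only increase a product.

If the box lies in the first set, then $V\cap V_1=\varnothing$, and the term is $0$. If it lies in a set of the second kind, then two of the factors are bounded by $\theta_D(W)$ and $\theta_D(W')$. These have product $0$ in either order, so the term is again $0$. Thus $\theta_C(V)=0$.

If $I_2(A)=A$, then $U_C=\Sigma C$. So $1=0$ in $Q$, and $Q=\{0\}$. $\square$

We now prove the implications.

**(1)⇒(2)⇒(3)⇒(1).** The first implication follows from Theorem A(1). The second holds because global sections give valuations. For the third, if $I_2(A)\neq A$, then Theorem A(2) with $C=\mathbb C1$ gives a global section. The two forms of (3) are equivalent by Gelfand duality.

**(1)⇒(4).** Each object $X$ of $\mathbf D$ has an associated unital quantale $Q(X)$. In the five cases it is, respectively, the power set, the lattice of open sets, the frame, the frame of subterminal objects, and the quantale itself. This assignment is contravariantly functorial, and $X$ is trivial exactly when $Q(X)=\{0\}$.

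If $G$ extends the Gelfand spectrum, the inclusions $C\subseteq A$ give compatible homomorphisms $\mathcal O(\Sigma C)\to Q(G(A))$. By Lemma 8, $G(A)$ is trivial.

**(4)⇒(3).** Apply (4) to the functor $\Gamma$, viewed in $\mathbf D$.

**(1)⇒(5).** We use the classical natural map $\mu:\operatorname{Spec}C\to\Sigma C$ for a commutative unital C*-algebra $C$.

A prime ideal $\mathfrak p$ of the ring $C$ lies in the kernel of a unique character $\mu(\mathfrak p)$. Uniqueness holds because, for distinct characters $\chi,\chi'$, there are $f,g\in C$ with $fg=0$ and $\chi(f)=\chi'(g)=1$. Uniqueness also makes $\mu$ natural in $C$.

To see that $\mu$ is continuous, note that for open $U\subseteq\Sigma C$,
$$\mu^{-1}(U)=\bigcup_{\operatorname{supp}f\subseteq U}\{\mathfrak p:f\notin\mathfrak p\}.$$
The inclusion $\subseteq$ follows from Urysohn's lemma. For the reverse inclusion, suppose $\mu(\mathfrak p)\notin\operatorname{supp}f$. Choose $g$ with $fg=0$ and $g(\mu(\mathfrak p))=1$. Then $g\notin\mathfrak p$, so $f\in\mathfrak p$.

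If $G$ extends the Zariski spectrum, we thus obtain compatible homomorphisms
$$\mathcal O(\Sigma C)\to\mathcal O(\operatorname{Spec}C)\to Q(G(A)).$$
By Lemma 8, $G(A)$ is trivial.

**(5)⇒(1).** Consider Reyes's functor $P(R)=\varprojlim\operatorname{Spec}S$ [R1], where $S$ runs over the commutative unital subrings of $R$. We take the limit in $\mathbf{Top}$. This functor extends the Zariski spectrum.

The space $P(M_2(\mathbb C))$ is nonempty. Indeed, the maximal commutative subrings of $M_2(\mathbb C)$ are the algebras $\mathbb C[a]$ with $a$ nonscalar, and distinct ones meet in $\mathbb C1$. Any choice of a prime ideal in each is compatible, since each such prime meets $\mathbb C1$ in $0$.

If (1) fails, there is a unital homomorphism $A\to M_2(\mathbb C)$. Then $P(A)\ne\varnothing$, so (5) fails. $\square$

**Other targets.** Suppose $A$ satisfies (1). Composing with forgetful functors shows that extensions with values in ringed spaces, ringed locales, ringed toposes or schemes are also trivial on $A$.

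The abstract form of the obstruction in [BH2, §4] extends as well. Let $K$ be a functor from compact Hausdorff spaces to any category. Assume that $K$ preserves finite limits and that $K(\varnothing)$ is a strict initial object, meaning an initial object such that every morphism into it is an isomorphism. Let $G$ extend $K\circ\Sigma$. By (3) and compactness, some finite subdiagram of $(\Sigma C)_C$ has empty limit. This gives a morphism $G(A)\to K(\varnothing)$, so $G(A)$ is initial.

## 6. Valuations need not be linear

The following example shows that the linearity statement behind the von Neumann algebra proof fails for C*-algebras.

Let $p$ be a projection of infinite rank and infinite corank on $\ell^2$, and put
$$A=K(\ell^2)+\mathbb Cp+\mathbb C(1-p).$$
The irreducible representations of $A$ are the identity representation and two characters $\chi_1,\chi_0$, with $\chi_i(p)=i$. None has dimension two.

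Suppose $\chi_0$ and $\chi_1$ differ on $C\in\mathcal C(A)$. Then $C$ contains a self-adjoint compact perturbation of $p$. By functional calculus, it contains a projection $p_C$ with $p_C-p$ compact. Any two commuting projections with this property differ by a finite-rank operator.

Put $x_C=\chi_0|_C$ if $p_C-p$ has finite rank, and $x_C=\chi_1|_C$ otherwise. If the two characters agree on $C$, let $x_C$ be their common restriction. By the preceding paragraph, $(x_C)$ is a well-defined global section.

Its valuation satisfies $v(p)=0$, while $v(p')=1$ for every projection $p'$ such that $p'-p$ is compact of infinite rank. Such projections exist arbitrarily close to $p$. So $v$ is discontinuous, and it is not the restriction of a state.
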